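# Lower bounds on the size and diversity of medium-range order in minor-alloyed bulk metallic glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ductility of minor-alloyed Pd$_{40}$Ni$_{40}$P$_{20}$ has been linked to a diverse medium-range order (MRO) with correlation lengths up to 6 nm. These lengths were read from plateaus in variable resolution fluctuation electron microscopy (VR-FEM). We solve a kinematic model of VR-FEM for an arbitrary distribution of ordered domains and replace this reading by proven inequalities. Within the model, the plateau reported for the Co-containing glass requires spherical domains more than 8.2 nm in diameter. For Gaussian domains, $n$ separate excursions of the variance above any power law force a minimum ratio of largest to smallest size. We determine this ratio sharply for every $n$; it is about 3.3 for two excursions and 6.6 for three. The slope and curvature of the variance curve also give a quantitative measure of heterogeneity.

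---

Bulk metallic glasses (BMGs) are strong, but few of them sustain much plastic strain [1]. Their plasticity can respond to very small changes in composition: Pd$_{40}$Ni$_{40}$P$_{20}$ becomes more ductile with 1 at.% Co and brittle with 0.6 at.% Fe [2]. Hilke, Rösner and Wilde [3] found one, two and three plateaus in the VR-FEM curves of the Fe-containing, ternary and Co-containing glass, respectively. They assigned one MRO correlation length to each plateau and attributed ductility to the diversity of these lengths. Davani et al. [4] took such lengths as the diameters of spherical regions. Scanning nanodiffraction of Zr-based glasses also connects MRO with ductility [5].

The step from a variance curve to a set of lengths is less secure. Pair-persistence analysis assumes a Gaussian decay of the four-body correlations and returns a single length [6,7]. Composite models describe ordered regions in a disordered matrix and explain the decay of the variance at large probe size [8–10]. To our knowledge, none of these approaches bounds the size or the diversity of the domains over all possible size distributions.

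In this study we derive such bounds. The measured quantity is the normalized variance [11]

$$V(k,R)=\frac{\langle I^2\rangle}{\langle I\rangle^2}-1, \tag{1}$$

where $I$ is the intensity diffracted to $k$, $R$ is the full width at half maximum (FWHM) of the probe, and the average runs over probe positions. Detector noise is taken to be subtracted. The work is analytical, and all experimental numbers come from Ref. [3]. Proofs are given in the Supplementary Material below.

The glass is modelled as independent, Poisson-distributed domains of bounded size. Domain $j$ has lateral position $\vec X_j$ and carries a density wave with amplitude $a_j$, wave vector $\vec g_j$ and a spherically symmetric envelope $\chi_j\ge0$. The probe amplitude is $\psi(\vec r_\perp)=(2\beta/\pi)^{1/2}e^{-\beta r_\perp^2}$, with $\beta=2\ln2/R^2$. Kinematic scattering gives

$$A_j=a_j\int\chi_j(\vec r)\,\psi(\vec r_\perp+\vec X_j)\,e^{-2\pi i(\vec k-\vec g_j)\cdot\vec r}\,d^3r,\qquad I=\Big\|\sum_jA_je_j\Big\|^2. \tag{2}$$

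The unit vectors $e_j$ describe the phase history of each domain during the exposure. They allow for the decoherence seen in experiments [12]. They are identically distributed, independent of each other and of all other variables, and have uniformly random overall phases. Their distribution does not depend on $R$. A featureless matrix is included as the limit of many weak domains.

The domains are randomly oriented, and the diffraction halo is treated as locally flat. Thus the components of $\vec k-\vec g_j$ along the ring and along the beam are uniformly distributed. We consider two observables.

- For the *peak height*, used in Ref. [3], the domains share one value of $|\vec g|$, and $k$ is set to it. We put $N=\langle I\rangle^2$ and $p=5/2$.
- For the *peak integral*, the distribution of $|\vec g|$ is arbitrary. We put $N=\int\langle I\rangle^2dk$, $V=N^{-1}\int\mathrm{Var}(I)\,dk$ and $p=2$.

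**Result 1 (variance law).** *For both observables,*

$$V=V_0+\frac{W(R)}{N(R)},\qquad W(R)=\beta\int e^{-\beta u}\,d\mu(u). \tag{3}$$

*Here $V_0\in[0,1]$ is constant, $N$ does not decrease with $R$, and $\mu$ is a positive measure independent of $R$. For Gaussian envelopes, with $L$ the FWHM of $\chi^2$,*

$$W(R)=R^{-2}\int\big(R^{-2}+L^{-2}\big)^{-p}\,d\nu(L), \tag{4}$$

*where $\nu$ is proportional to the number distribution of sizes weighted by $|a|^4L^5$. Exact values of $V$ and $N$ on any interval of probe sizes determine $V_0$ and $\nu$. If $\nu$ consists of $M$ discrete sizes, the values of $W$ at any $2M+1$ probe sizes distinguish it from every other distribution.*

The baseline $V_0$ is the large-probe limit of $V$. The structural signal $W=N(V-V_0)$ can therefore be obtained from the usual diffraction patterns. A full inversion of Eq. (4) is sensitive to noise, so the next two results use only a few data points.

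**Result 2 (size).** *Let $R_1<R_2$ and $\varphi=W(R_2)/W(R_1)$. For the peak height of any mixture of uniform spheres, the largest diameter satisfies*

$$D_{\max}^2\ \ge\ \frac{7}{4\ln2}\,\frac{\ln(\varphi R_2^2/R_1^2)}{R_1^{-2}-R_2^{-2}}. \tag{5}$$

*For Gaussian envelopes and either observable,*

$$L_{\max}^2\ \ge\ \frac{\theta-1}{R_1^{-2}-\theta R_2^{-2}},\qquad\theta=\big(\varphi R_2^2/R_1^2\big)^{1/p}, \tag{6}$$

*with equality for a single size. A plateau or rise, $V(R_2)\ge V(R_1)$, implies $\varphi\ge1$ whatever the values of $V_0$ and $N$.*

**Result 3 (diversity).** *Let the envelopes be Gaussian and let $n\ge2$. Suppose that at $2n-1$ increasing probe sizes the points $(\ln R,\ln W)$ lie alternately above and below some straight line, starting above. Then at least $n$ different sizes are present, and*

$$\frac{L_{\max}}{L_{\min}}\ \ge\ \rho_n=\frac{1+s_n^*}{1-s_n^*}, \tag{7}$$

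*where $s_n^*$ is the largest zero of the Jacobi polynomial $P_n^{(p/2-1,\,p/2-1)}$. For no $n$ can $\rho_n$ be replaced by a larger number.*

The first two zeros are $s_2^*=(p+1)^{-1/2}$ and $s_3^*=[3/(p+3)]^{1/2}$. For the peak height they give $\rho_2=3.29\ldots$ and $\rho_3=6.64\ldots$. For the peak integral the polynomials are those of Legendre, and $\rho_2=2+\sqrt3$, $\rho_3=4+\sqrt{15}$.

**Result 4 (heterogeneity).** *Let the envelopes be Gaussian, and weight each domain by its contribution to $W(R)$. Put $T=\tanh\ln(R/L)$, $\sigma=d\ln W/d\ln R$ and $\sigma'=d\sigma/d\ln R$. Then*

$$\mathrm{Var}(\ln L)\ \ge\ \mathrm{Var}(T)=\frac{p\,\sigma'+(2+\sigma)(2p-2-\sigma)}{p^2(p+1)}. \tag{8}$$

*For identical domains with any log-concave envelope, including uniform spheres, $\ln W$ is strictly concave in $\ln R$.*

**Table 1.** Data from Ref. [3] and the bounds derived from them, rounded down. The uncertainty quoted in Ref. [3] for each length is read as the half-width of its plateau, and plateaus are taken to be level. The last row needs the further conditions stated in the text.

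| Sample | 0.6 at.% Fe | Pd$_{40}$Ni$_{40}$P$_{20}$ | 1 at.% Co |
|---|---|---|---|
| Plastic strain [3] (%) | $1.3\pm0.4$ | $5.4\pm1.6$ | $7.3\pm2.0$ |
| Number of plateaus [3] | 1 | 2 | 3 |
| Last plateau, $R_1$–$R_2$ [3] (nm) | 1.1–2.1 | 2.9–4.1 | 4.6–6.0 |
| Bound on $D_{\max}$, Eq. (5) (nm) | 2.3 | 5.4 | 8.2 |
| Bound on $L_{\max}$, Eq. (6) (nm) | 1.2 | 2.8 | 4.2 |
| Largest/smallest length in [3] | 1 | 2.7 | 4.1 |
| Bound on $L_{\max}/L_{\min}$, Eq. (7) | none | 3.29 | 6.64 |

We begin the discussion with the sizes in Table 1. No mixture of spheres up to 6 nm in diameter reproduces the last plateau of the Co-containing glass; diameters above 8.2 nm are needed. The conclusion $D_{\max}>6$ nm survives even if $V-V_0$ falls by 22% across that plateau. In both ductile glasses, using the plateau centre as a diameter, as in Ref. [4], underestimates the volume of the largest domains by a factor of more than 3.6. The Gaussian widths are numerically smaller because $L$ is a width at half maximum. A sphere with the same radius of gyration as $\chi$ has diameter $2.69L$, which gives about 11 nm for the Co-containing glass.

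Next, we consider diversity. By Result 4, a single log-concave domain type gives one peak in $W$ and no shoulder. Two plateaus at different levels of $W$ therefore prove that the domains are not all alike, whichever log-concave profile they have. This supports the qualitative interpretation of Ref. [3].

The plateau positions, however, cannot be taken as the list of sizes. Two such plateaus violate concavity, so Result 3 applies with $n=2$. Three plateaus threaded by one descending straight line give $n=3$. In both cases the required ratio exceeds that of the published central values. These two entries of Table 1 require that the plateaus persist in $W$ and, for Co, that such a line exists. The published table does not allow this to be checked, but the recorded patterns would.

A ratio of extreme sizes does not say how much weight the extremes carry. Equation (8) supplies a weighted measure, which vanishes exactly when there is one size. Where the peak-height signal is locally flat, $\sigma=\sigma'=0$, it forces a standard deviation of at least 0.52 in $\ln L$. A related aim has recently been pursued in small-angle scattering, where varying the resolution yields the width of a narrow size distribution [13]. Equation (8) does not require the distribution to be narrow.

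Finally, the bounds are only as good as the model. It neglects multiple scattering, correlations between domains, curvature of the halo, and departures of the probe from a coherent Gaussian. Real variances also depend on illumination and noise [14,15], and a baseline that changes with $R$ could imitate a plateau. The entries of Table 1 are lower bounds, so they do not exclude large domains in the brittle glass. Nor do they prove that diversity causes ductility.

In conclusion, within a kinematic domain model, VR-FEM determines the distribution of Gaussian domain sizes, and a few probe sizes give sharp bounds on its upper end and its spread. If the reported plateaus are structural, the ordered regions in Co-alloyed Pd$_{40}$Ni$_{40}$P$_{20}$, taken as spheres, extend beyond 8 nm. Equation (8) provides a measurable heterogeneity against which the plasticity of minor-alloyed BMGs can be tested.

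## Supplementary Material

Zero counting by Rolle's theorem, the extremal role of Gauss quadrature, and Stieltjes' equilibrium equations for Jacobi zeros are classical tools [16,17]. Mode counts and a curvature–variance identity for Gaussian mixtures are discussed in Ref. [18].

### S1. Proof of Result 1

**Moments.** Expand $I^2$ as a fourfold sum over domains. The random phases remove every term in which a domain occurs unequally often with and without conjugation. For a Poisson process, a sum over distinct pairs averages to a product of means. The two pairings and the diagonal term give

$$\langle I^2\rangle=(1+V_0)\langle I\rangle^2+\Big\langle\sum_j|A_j|^4\Big\rangle,\qquad V_0=\big\langle|(e_1,e_2)|^2\big\rangle.$$

Thus $W$ is the last term, integrated over $k$ for the peak integral. For a matrix of number density $n_0\to\infty$ with $n_0|a|^2$ fixed, this term vanishes.

Write $|A_j|^4$ as an integral over four points $\vec r_1,\ldots,\vec r_4$, with mean $\bar r$. Integration over the domain position gives

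$$\int\prod_{i=1}^4\psi(\vec r_{i\perp}+\vec X)\,d^2X=\frac\beta\pi e^{-\beta u},\qquad u=\sum_i|(\vec r_i-\bar r)_\perp|^2.$$

Label the radial, tangential and beam directions 1, 2, 3, and put $\vec\Delta=\vec r_1-\vec r_2+\vec r_3-\vec r_4$. The orientation average turns the phase factor into $\delta(\Delta_2)\delta(\Delta_3)$, up to a constant. For the peak height no phase remains. For the peak integral, integration over $k$ adds $\delta(\Delta_1)$. In both cases the remaining weight $\prod_i\chi(\vec r_i)$ is nonnegative, which gives Eq. (3).

Now use the orthogonal coordinates $2\bar r$, $\vec\Delta/2$ and

$$\vec v=\tfrac12(\vec r_1+\vec r_2-\vec r_3-\vec r_4),\qquad\vec w=\tfrac12(\vec r_1-\vec r_2-\vec r_3+\vec r_4).$$

Then $u=|z|^2$, where $z=(v_1,v_2,w_1,w_2,\Delta_1/2)$ for the peak height and $z=(v_1,v_2,w_1,w_2)$ for the peak integral. One domain type therefore contributes $|a|^4\beta U(\beta)$, up to a constant, with

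$$U(\beta)=\int_{\mathbb R^{2p}}e^{-\beta|z|^2}\eta(z)\,dz. \tag{S1}$$

Here $\eta$ is the integral of $\prod_i\chi(\vec r_i)$ over the five coordinates $\bar r,v_3,w_3$. For $\chi=e^{-\lambda r^2}$, with $\lambda=2\ln2/L^2$, we have $\eta\propto\lambda^{-5/2}e^{-\lambda|z|^2}$. Hence $U\propto\lambda^{-5/2}(\beta+\lambda)^{-p}$, which is Eq. (4).

The same calculation with two points gives

$$\langle I\rangle=\int C(s)\,e^{-\beta s^2/2}e^{-2\pi i(k-k_0)s}\,ds,$$

where $k_0$ is the peak position and $C$ does not depend on $R$. For the peak height, $k=k_0$ and $C\ge0$. For the peak integral, Parseval's theorem gives $N=\int|C|^2e^{-\beta s^2}ds$. In both cases $N$ does not decrease with $R$.

**Uniqueness.** $V$ and $N$ are analytic for $\beta>0$, so an interval determines them everywhere. Since $W\to0$ as $\beta\to0$, this fixes $V_0$ and then $W$. From now on put $x=R^{-2}$ and $y=L^{-2}$, and regard $\nu$ as a measure in $y$. Then

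$$\frac Wx=S(x)=\int\frac{d\nu(y)}{(x+y)^p}=\frac1{\Gamma(p)}\int_0^\infty t^{p-1}e^{-tx}\int e^{-ty}\,d\nu(y)\,dt.$$

Uniqueness of the Laplace transform, used twice, determines $\nu$.

For finitely many probe sizes we need the following lemma.

*Lemma. Let $G(x)=\int(x+y)^{-p}d\omega(y)$ converge absolutely, where $\omega$ is a signed measure on $(0,\infty)$. Suppose $G$ has at least $m+1$ positive zeros. If $Q$ is a polynomial of degree $m$ whose roots are all positive, then for some $\xi>0$*

$$\int Q(y)(\xi+y)^{-p-m}\,d\omega(y)=0. \tag{S2}$$

*Proof.* For a root $y_0$ of $Q$,

$$\frac d{dx}\big[(x+y_0)^pG(x)\big]=p(x+y_0)^{p-1}\int\frac{(y-y_0)\,d\omega(y)}{(x+y)^{p+1}}.$$

By Rolle's theorem the last integral has at least $m$ positive zeros. Repeat with the other roots, raising the exponent by one each time. ∎

Let $\nu$ have atoms $y_1,\ldots,y_M$, and let $\nu'\ge0$ give the same $W$ at $2M+1$ probe sizes. Apply the lemma to $\omega=\nu'-\nu$ with $Q=\prod_l(y-y_l)^2$. It shows that $\nu'$ is concentrated on the same atoms. Taking $Q=\prod_{l\ne i}(y-y_l)$ then shows that the weights agree.

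### S2. Proof of Result 2

Equation (3) and the monotonicity of $N$ give $\varphi\ge[V(R_2)-V_0]/[V(R_1)-V_0]$. This proves the statement on plateaus.

For Gaussian envelopes, $S(x_2)/S(x_1)=\theta^p$ is a weighted mean of $[(x_1+y)/(x_2+y)]^p$. This function decreases with $y$, so

$$\theta\le\frac{x_1+L_{\max}^{-2}}{x_2+L_{\max}^{-2}}.$$

Rearranging gives Eq. (6), with equality for one size.

For spheres, $\ln U$ is convex in $\beta$ by Hölder's inequality. Therefore

$$U(\beta_2)/U(\beta_1)\le e^{(\beta_1-\beta_2)\bar u}, \tag{S3}$$

where $\bar u$ is the mean of $u$ under the weight $\prod_i\chi(\vec r_i)\,\delta(\Delta_2)\delta(\Delta_3)$. We evaluate $\bar u$ for unit radius. The form factor is $f(q)=3(\sin q-q\cos q)/q^3$. Put

$$J=\int_0^\infty f^4q\,dq,\qquad J_1=\int_0^\infty f^2f'^2q\,dq.$$

By Fourier transformation in the (2,3) plane, the total weight is proportional to $J$.

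*Radial part.* Given the other coordinates, the four radial coordinates are independent and symmetric about zero. They therefore contribute three times the mean square of one of them. Inserting that square replaces one factor $f$ by $-f'/q$. The contribution is $-3J^{-1}\int f^3f'\,dq=3/(4J)$.

*Tangential part.* In the (2,3) plane the four points form a parallelogram with edges $\vec v$ and $\vec w$. The density of each edge is proportional to the squared autocorrelation of the projected sphere. That autocorrelation has Fourier transform proportional to $f^2$. Isotropy and Parseval's theorem give

$$\langle v_2^2+w_2^2\rangle=J^{-1}\int[(f^2)']^2q\,dq=4J_1/J.$$

Multiply the equation $f''+4f'/q+f=0$ by $qf^3$ and integrate by parts. This yields $3J_1=J-3/4$, so

$$\bar u=\frac43-\frac1{4J}.$$

To bound $J$, use the product $f=\prod_j(1-q^2/z_j^2)$ over the positive zeros, where $\sum_jz_j^{-2}=1/10$ and $z_1>4$. It gives $0\le f\le e^{-q^2/10}$ for $q\le4$. For $q\ge4$ we have $|f|\le3\sqrt{1+q^2}/q^3\le3.1/q^2$. Hence $J<1.25+0.004$ and $\bar u<8/7$.

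For diameter $D$ this reads $\bar u<2D^2/7$. Summing Eq. (S3) over the mixture gives

$$\varphi\le\frac{\beta_2}{\beta_1}\exp\!\Big[\tfrac27(\beta_1-\beta_2)D_{\max}^2\Big],$$

which is Eq. (5).

### S3. Proof of Result 3

**Reduction to zero counting.** A straight line in the logarithmic plot corresponds to $S=cx^{-\gamma}$ with $c>0$. If $\gamma\le0$ or $\gamma\ge p$, then $x^\gamma S$ is strictly monotone and there is at most one intersection. The hypothesis gives at least two, so $0<\gamma<p$.

Put $\alpha=p-\gamma$. The beta integral gives

$$G(x)=S(x)-cx^{-\gamma}=\int\frac{d\omega(y)}{(x+y)^p},\qquad d\omega=d\nu-c'y^{\alpha-1}dy,\quad c'>0.$$

By dominated convergence, $x^\gamma S\to0$ as $x\to0$. The same holds as $x\to\infty$ when $L_{\min}>0$; if $L_{\min}=0$, there are infinitely many sizes and the claims are trivial. So $G$ is negative at both ends, and the hypothesis gives at least $2n$ zeros.

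If $\nu$ has $M$ atoms, take $Q=\prod_l(y-y_l)^2$. The integral in Eq. (S2) is then negative for every $\xi$. Thus $G$ has at most $2M$ zeros, and $M\ge n$.

**A bound for each slope.** Put $s=(y-1)/(y+1)$. Let $s_1<\dots<s_n$ be the zeros of the Jacobi polynomial $P_n$ for the weight

$$\Omega(s)=(1-s)^{\gamma-1}(1+s)^{\alpha-1}.$$

Write $s_i=\tanh\tau_i$ and $y_i=e^{2\tau_i}$. We claim that $L_{\max}/L_{\min}\ge e^{\tau_n-\tau_1}$.

Suppose not. Rescale $x$ and $y$ so that the support of $\nu$ lies inside $(y_1,y_n)$. There is slack in this choice, so we can also ensure that $\nu$ is not concentrated on the $y_i$. Take

$$Q(y)=(y-y_1)(y_n-y)\prod_{1<i<n}(y-y_i)^2,\qquad m=2n-2.$$

The contribution of $\nu$ to Eq. (S2) is then strictly positive.

After the change of variable, $\int Q(y)(\xi+y)^{-p-m}y^{\alpha-1}dy$ is a positive multiple of $\int_{-1}^1\tilde Q\,g\,\Omega\,ds$, where

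$$\tilde Q=(s-s_1)(s_n-s)\prod_{1<i<n}(s-s_i)^2,\qquad g=[1+\xi+(1-\xi)s]^{-p-m}.$$

The function $g$ is convex. Let $\ell$ be the affine function that agrees with $g$ at $s_1$ and $s_n$. Then $\tilde Q\,(g-\ell)\le0$ throughout $[-1,1]$. Moreover, $\tilde Q\ell$ equals $P_n$ times a polynomial of degree at most $n-1$, so $\int\tilde Q\ell\,\Omega\,ds=0$. Hence $\int\tilde Qg\,\Omega\,ds\le0$.

The integral in Eq. (S2) is therefore positive for every $\xi$. By the lemma, $G$ has at most $2n-2$ zeros. This contradiction proves the claim.

**The bound is smallest for $\alpha=\gamma$.** At its zeros, the Jacobi differential equation gives

$$\sum_{j\ne i}\frac1{s_i-s_j}=\frac{ps_i-\alpha+\gamma}{2(1-s_i^2)}.$$

Since $\coth(\tau_i-\tau_j)=s_i+(1-s_i^2)/(s_i-s_j)$, this becomes

$$F_i(\tau):=K\tanh\tau_i-\sum_{j\ne i}\coth(\tau_i-\tau_j)=\frac{\alpha-\gamma}2,\qquad K=n-1+\frac p2. \tag{S4}$$

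Let $\tau^*$ be the zeros for $\alpha=\gamma$. They form an odd vector, meaning $\tau^*_{n+1-i}=-\tau^*_i$. The Jacobian $H$ of $F$ at $\tau^*$ acts as

$$(Hh)_i=c_ih_i+\sum_{j\ne i}\kappa_{ij}(h_i-h_j),\qquad c_i=\frac K{\cosh^2\tau_i^*},\quad\kappa_{ij}=\frac1{\sinh^2(\tau_i^*-\tau_j^*)}.$$

It is symmetric and positive definite, and it preserves odd vectors. Let $h$ be the odd solution of $Hh=(-1,0,\ldots,0,1)$.

We show that $h_i$ is nondecreasing in $i$. Odd vectors are parametrized by their increments $d_l=h_{l+1}-h_l$ with $l\ge n/2$, and $d_{n-l}=d_l$. For $i\ge n/2$, consider $(Hh)_{i+1}-(Hh)_i$.

- For $l>i$, the $\kappa$ terms give $d_l$ the coefficient $-\sum_{j>l}(\kappa_{i+1,j}-\kappa_{ij})\le0$.
- For $l<i$, they give $d_l$ the coefficient $\sum_{j\le l}(\kappa_{i+1,j}-\kappa_{ij})\le0$.
- The remaining terms are $c_{i+1}d_i+(c_{i+1}-c_i)h_i$. For $i=n/2$ the bracket vanishes. For $i>n/2$ it is negative, and $h_i$ is a nonnegative combination of the increments with $l<i$.

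In increment coordinates, $H$ is thus a matrix $B$ with nonpositive off-diagonal entries and positive eigenvalues. Consequently $B^{-1}=\int_0^\infty e^{-tB}dt$ has nonnegative entries. The increments of $(-1,0,\ldots,0,1)$ are nonnegative, so those of $h$ are too. In particular, $h_i\ge0$ for $i>n/2$.

Now define

$$\Phi(\tau)=\sum_ih_iF_i(\tau)=K\sum_ih_i\tanh\tau_i-\sum_{i>j}(h_i-h_j)\coth(\tau_i-\tau_j).$$

Since $\sum_ih_i=0$, Eq. (S4) gives $\Phi(\tau)=\Phi(\tau^*)=0$.

Put $\tilde\tau_i=(\tau_i-\tau_{n+1-i})/2$. Pair each term of $\Phi$ with its mirror image. Use $\tanh A-\tanh A'\le2\tanh[(A-A')/2]$ for $A>A'$, together with the convexity of $\coth$ on $(0,\infty)$. This gives $\Phi(\tilde\tau)\ge\Phi(\tau)=0$.

On increasing odd vectors $\Phi$ is concave, and its gradient at $\tau^*$ is $Hh$. Therefore

$$0\le\Phi(\tilde\tau)\le(\tilde\tau_n-\tilde\tau_1)-(\tau_n^*-\tau_1^*)=(\tau_n-\tau_1)-2\tau_n^*.$$

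Since $e^{2\tau_n^*}=\rho_n$, Eq. (7) follows.

**Sharpness.** Take $\alpha=\gamma=p/2$. Choose $\nu$ so that, in the variable $s$, the measure $(1+y)^{-p}d\nu$ is the $n$-point Gauss quadrature for

$$c'(1+y)^{-p}y^{\alpha-1}dy\propto\Omega\,ds.$$

Its size ratio is $\rho_n$. The derivative $G^{(j)}(1)$ is a nonzero multiple of the quadrature error for $(1-s)^j$. So $G$ has a zero of order exactly $2n$ at $x=1$.

The Jacobian of the first $2n$ moments with respect to the nodes and weights is a confluent Vandermonde matrix with rescaled columns, and is invertible. Apply the implicit function theorem to the divided differences $G[x_1,\ldots,x_j]$, $j=1,\ldots,2n$. An arbitrarily small change of nodes and weights then gives $2n$ distinct zeros near $x=1$. They are simple because $G^{(2n)}$ does not vanish there.

The resulting curve has $n$ separate excursions above the line, and its size ratio is arbitrarily close to $\rho_n$.

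### S4. Proof of Result 4

Put $t=\ln R$. The kernel of Eq. (4) has logarithmic derivative $p-2-pT$ with respect to $t$, and $\partial_tT=1-T^2$. Differentiating under the integral gives

$$\sigma=p-2-p\langle T\rangle,\qquad\sigma'=-p\langle1-T^2\rangle+p^2\,\mathrm{Var}(T).$$

Eliminating $\langle T\rangle$ gives the equality in Eq. (8). The inequality holds because $\tanh$ is 1-Lipschitz.

For identical domains with a log-concave envelope, the function $\eta$ in Eq. (S1) is even. It is also log-concave, because marginals of log-concave functions are log-concave [19].

We use the functional form of the Gaussian B-theorem [20,21]: *if $\eta$ is even, integrable and log-concave on $\mathbb R^d$, then $\int\eta(e^tz)e^{-|z|^2}dz$ is log-concave in $t$.* Since

$$U(\beta)=\beta^{-p}\int\eta(z/\sqrt\beta)\,e^{-|z|^2}dz,$$

it follows that $\ln W$ is concave in $\ln R$.

If $\ln W$ were affine on an interval, analyticity would make $W$ a power law for all $R$. This is impossible, since Eq. (S1) shows that $W\to0$ both as $R\to0$ and as $R\to\infty$. The concavity is therefore strict.
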